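\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title[Jack polynomials via the two axes]
{Hilbert schemes and Jack polynomials via the two coordinate axes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

The torus fixed points in the Hilbert schemes of points on $\C^2$ give
a geometric model for the Jack polynomials. The first model of this
kind was found by Nakajima \cite{Na2}, who worked with the total space
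of a line bundle over a curve. Vasserot \cite{Vas} then obtained the
Schur polynomials from the affine plane. The general case is a theorem
of Li, Qin and Wang \cite{LQW}. It identifies the middle equivariant
cohomology of these Hilbert schemes with the space of symmetric
functions, matching three geometric bases with the power sums, the
monomial functions and the Jack polynomials, and respecting bilinear
forms and products. They also proved a version for the total space
$X(\gamma)$ of $\mathcal O_{\mathbb P^1}(-\gamma)$.

The proof in \cite{LQW}, like the later account in \cite{Na3}, has
three geometric ingredients. Two of them concern the cycles of
subschemes supported on a coordinate axis: these cycles are triangular
in the fixed point basis, and the creation operators act on them as
power sums act on monomial functions. The third and deepest is the
Heisenberg commutation relation of Nakajima and Grojnowski
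\cite{Na1, Gro}, which is used to identify the bilinear form. It
requires an analysis of compositions of correspondences, followed by
the evaluation of an intersection number (see \cite{ES2} and
\cite[Chapters~8 and 9]{Na1}). Chaput and Evain \cite{C-E} derive the
relation in another way, from computations on nested Hilbert schemes.
One can also recognize the fixed point classes as eigenvectors of
Lehn's operator (cf. \cite{Leh, O-P}), but the formula for that
operator rests on the Heisenberg relation too.

The purpose of this note is to show that the third ingredient can be
omitted. We apply the first two to {\em both} coordinate axes. The
classes of the axes are proportional, and hence so are their creation
operators. Each fixed point class thus has two triangular expansions in
the same ring of symmetric functions, and they run in opposite
directions. Pairing one against the other gives orthogonality and the
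norms at once. No annihilation operator or commutator occurs, and the
only intersection to be computed is a transverse one in an affine
chart. Of Jack polynomials we use only the definition. The Heisenberg
relation and the norm formula for Jack polynomials come out as
consequences.

The two ingredients which we keep are due to Nakajima. They are proved
in full in Lemmas~\ref{triangular} and \ref{monomial}, by arguments
adapted from \cite{Na2, Na3}, so that we quote only classical facts on
Hilbert schemes, torus actions and symmetric functions. The idea of
recognizing a symmetric function from two triangularities is borrowed
from Haiman's treatment of Macdonald polynomials \cite{Hai}, and
opposite attracting sets are paired in a similar way in the theory of
stable envelopes \cite{M-O}. That exchanging the axes corresponds to
Macdonald's duality \cite[VI.10]{Mac} is a familiar consequence of the
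theorem (cf. \cite{O-P, Smi}). What appears to be new is the use of
this symmetry to prove the theorem, in place of the Heisenberg
relation.

Finally, we deduce the result for $X(\gamma)$ from the one for $\C^2$
by restricting to fixed points. The two theorems of \cite{LQW} appear
below as Theorems~\ref{thm1} and \ref{thm2}.

\section{\bf Equivariant cohomology of Hilbert schemes}
\subsection{The surfaces and their torus actions}
\par
$\,$

Write $\T=\C^*$, let $\theta$ be its standard character, and put
$t=c_1(\theta)$. Cohomology has complex coefficients, so
$H^*_\T({\rm pt})=\C[t]$. If $Z$ is a closed invariant subset of a
smooth quasi-projective $\T$-variety $M$, then $[Z]\in H^*_\T(M)$ is
the sum of the classes of its reduced components of top dimension.
When $M^\T$ is finite, the localization theorem says that, after
inverting $t$,
\begin{equation}\label{loc}
A=\sum_{\xi\in M^\T}\frac{A|_\xi}{e_\T(T_\xi M)}\,[\xi],
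\qquad A\in H^*_\T(M),
\end{equation}
where $e_\T$ is the equivariant Euler class. For $A=[Z]$ with $Z$
irreducible, the coefficient of $[\xi]$ is $0$ if $\xi\notin Z$, and is
$1/e_\T(T_\xi Z)$ if $\xi$ is a smooth point of $Z$. See
\cite[\S1]{Na3} for localization and for equivariant Borel-Moore
homology.

We also use the theorem of Bia{\l}ynicki-Birula \cite{BB}: the points
$y\in M$ such that $s\cdot y$ tends to a given isolated fixed point
$\xi$ as $s\to0$ (respectively, $s\to\infty$) form a locally closed
subvariety, equivariantly isomorphic to the part of $T_\xi M$ of
positive (respectively, negative) weight.

\begin{example}\label{plane}
Let $\alpha,\beta$ be integers with $\alpha\beta>0$, and set
$\kappa=\beta/\alpha$. Let $\T$ act on the points of $\C^2$ by
$s\cdot(a,b)=(s^{-\alpha}a,s^\beta b)$, so that the coordinate
functions $u,v$ have weights $\alpha,-\beta$. The axes
$\Sigma=\{v=0\}$ and $\Sigma'=\{u=0\}$ have classes $\beta t$ and
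$-\alpha t$. Thus
\begin{equation}\label{axes}
[\Sigma']=-\kappa^{-1}[\Sigma].
\end{equation}
Exchanging $u$ and $v$ gives an action of the same kind, with
parameters $(-\beta,-\alpha)$. Hence whatever we prove for $\Sigma$ has
a counterpart for $\Sigma'$.
\end{example}

\begin{example}\label{bundle}
For an integer $\gamma>1$, write $X(\gamma)$ as
$\C\times(\C^2-\{0\})$ modulo
$(b,b_1,b_2)\sim(z^{-\gamma}b,zb_1,zb_2)$, $z\in\C^*$, and let
$s\cdot[(b,b_1,b_2)]=[(sb,s^{-1}b_1,b_2)]$. Consider the fibers
$\Sigma_j=\{b_j=0\}$ and the open sets
\[
X_1=X(\gamma)-\Sigma_2,\qquad X_2=X(\gamma)-\Sigma_1.
\]
Normalizing $b_2=1$ on $X_1$ and $b_1=1$ on $X_2$ identifies
$(X_j,\Sigma_j)$ with the pair $(\C^2,\Sigma)$ of Example~\ref{plane}.
The parameters $(\alpha,\beta)$ are $(-1,-1)$ for $j=1$ and
$(\gamma-1,1)$ for $j=2$.
\end{example}

\subsection{Fixed point classes}
\par
$\,$

Let $X$ be one of these surfaces. The Hilbert scheme $\Xn$ is smooth of
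dimension $2n$, and the Hilbert-Chow morphism $\pi\colon\Xn\to S^nX$ is
proper \cite{Fog}. The subschemes of length $n\ge1$ supported at a
given point form an irreducible variety of dimension $n-1$ \cite{Bri}.
The union map, defined on tuples of subschemes with disjoint supports,
is \'etale.

The group $H^k(\Xn)$ vanishes if $k$ is odd or $k>2n$ \cite{ES1, G-S}.
So $H^*_\T(\Xn)$ is a free $\C[t]$-module with generators in degrees at
most $2n$, and inverting $t$ does not change it in degrees $\ge2n$. Put
\[
\HH_n=H^{2n}_\T(\Xn),\qquad \HH_X=\bigoplus_{n\ge0}\HH_n,\qquad
\vac=1\in\HH_0.
\]

For $X=\C^2$, the fixed points of $\Xn$ are the subschemes
$\xi_\lambda$ with ideals
$(v^{\lambda_1},uv^{\lambda_2},\ldots,u^{\ell(\lambda)})$, where
$\lambda\vdash n$, and
\begin{equation}\label{tangent}
T_{\xi_\lambda}\Xn=\bigoplus_{\square\in\lambda}
\big(\theta^{-w(\square)}\oplus\theta^{w'(\square)}\big)
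\end{equation}
(see \cite{ES1} and \cite[Proposition~5.8]{Na1}). Here
$w(\square)=\alpha(l+1)+\beta a$ and $w'(\square)=\alpha l+\beta(a+1)$
for a cell with arm $a$ and leg $l$. (The module displayed in
\cite{LQW} is the dual one, which has the same Euler class.) Set
\[
c_\lambda=\prod_{\square\in\lambda}w(\square),\qquad
c'_\lambda=\prod_{\square\in\lambda}w'(\square),\qquad
[\lambda]=\frac{(-1)^n}{c_\lambda}\,t^{-n}[\xi_\lambda].
\]
We write $c_\lambda(\alpha,\beta)$ and $c'_\lambda(\alpha,\beta)$ when
the parameters need to be shown. By (\ref{tangent}),
\begin{equation}\label{restrict}
[\lambda]|_{\xi_\mu}=\delta_{\lambda,\mu}\,c'_\lambda\,t^n.
\end{equation}

For $X=X(\gamma)$, the fixed points are the unions
$\xi_{\lambda^1}+\xi_{\lambda^2}$ with $\xi_{\lambda^j}\subset X_j$ and
$|\lambda^1|+|\lambda^2|=n$. The tangent space at such a point is the
sum of two modules of the form (\ref{tangent}). Set
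\[
[\lambda^1,\lambda^2]=
\frac{(-1)^n}{c_{\lambda^1}(-1,-1)\,c_{\lambda^2}(\gamma-1,1)}\,
t^{-n}[\xi_{\lambda^1}+\xi_{\lambda^2}].
\]
In either case, (\ref{loc}) shows that these normalized fixed point
classes are a basis of $\HH_n$.

\subsection{Bilinear forms and products}
\par
$\,$

For $A,B\in\HH_n$, define $\langle A,B\rangle\in\C$ and
$A\star B\in\HH_n$ by
\begin{equation}\label{structures}
\langle A,B\rangle=(-1)^n\sum_{\xi\in(\Xn)^\T}
\frac{A|_\xi\,B|_\xi}{e_\T(T_\xi\Xn)},\qquad
A\star B=t^{-n}(A\cup B).
\end{equation}
Different summands $\HH_n$ are declared orthogonal. In view of
(\ref{loc}), these are the form and the product of \cite{LQW}. When
$X=\C^2$, formulas (\ref{tangent}) and (\ref{restrict}) give
\begin{equation}\label{diagonal}
\langle[\lambda],[\mu]\rangle
=\delta_{\lambda,\mu}\frac{c'_\lambda}{c_\lambda},\qquad
\frac{[\lambda]}{c'_\lambda}\star\frac{[\mu]}{c'_\mu}
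=\delta_{\lambda,\mu}\frac{[\lambda]}{c'_\lambda}.
\end{equation}

\section{\bf Creation operators, the two axes and Jack polynomials}
\subsection{Creation operators}
\par
$\,$

Let $Y\subset X$ be an invariant closed curve and let $i>0$. Denote by
$Y_{n,i}\subset X^{[n+i]}\times\Xn$ the closed set of pairs
$(\xi,\eta)$ such that $\eta\subset\xi$ and $I_\eta/I_\xi$ is supported
at a single point $y\in Y$. It has dimension $2n+i$. Indeed, the pairs
with $y\notin\eta$ form a set of dimension $1+2n+(i-1)$, and those for
which $\eta$ has length $k\ge1$ at $y$ form a set of dimension at most
$1+2(n-k)+(k-1)+(k+i-1)=2n+i-1$.

Let $q_1,q_2$ be the projections of $X^{[n+i]}\times\Xn$. The first is
proper on $Y_{n,i}$, and the creation operator is
\[
\fp_{-i}([Y])\colon\HH_n\to\HH_{n+i},\qquad
A\mapsto q_{1!}\big(q_2^*A\cup[Y_{n,i}]\big).
\]

Suppose that $X=\C^2$, and let $Q$ be the set of pairs as above for
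which $y$ is the origin. Translation of pairs defines an equivariant
closed embedding $X\times Q\to X^{[n+i]}\times\Xn$; one recovers $iy$
as the sum of the points of $\xi$ minus the sum of the points of
$\eta$. It maps $Y\times Q$ onto $Y_{n,i}$. So $[Y_{n,i}]$ is the
push-forward of $[Y]\times[Q]$, and (\ref{axes}) yields
\begin{equation}\label{proportional}
\fp_{-i}([\Sigma'])=-\kappa^{-1}\,\fp_{-i}([\Sigma]).
\end{equation}

\subsection{The case of the affine plane}
\par
$\,$

Let $X=\C^2$ be as in Example~\ref{plane}, and let
$L_n=\pi^{-1}(S^n\Sigma)$. We say that $\xi\in L_n$ has {\em type}
$\lambda$ if $\pi(\xi)=\sum_j\lambda_jy_j$ with distinct
$y_j\in\Sigma$. By the result of \cite{Bri} quoted above, the points of
type $\lambda$ form an irreducible locally closed set of dimension $n$.
The closures $\Sigma^{(\lambda)}$ of these sets are therefore the
irreducible components of $L_n$. Define $\Sigma'^{(\lambda)}$ in the
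same way from the other axis.

Below, $\lambda'$ is the conjugate of $\lambda$, and $\le$ is the
dominance order, which conjugation reverses. An asterisk stands for a
complex coefficient whose value is not needed.

\begin{lemma}\label{triangular}
For $\lambda\vdash n$, we have
\begin{align}
[\lambda]&=[\Sigma^{(\lambda)}]
 +\sum_{\mu<\lambda}*\,[\Sigma^{(\mu)}],\label{down}\\
[\lambda]&=(-1)^n\frac{c'_\lambda}{c_\lambda}\,[\Sigma'^{(\lambda')}]
 +\sum_{\mu>\lambda}*\,[\Sigma'^{(\mu')}].\label{up}
\end{align}
In particular, $\{[\Sigma^{(\lambda)}]\}$ and
$\{[\Sigma'^{(\lambda)}]\}$ are bases of $\HH_X$.
\end{lemma}

\begin{proof}
If $\xi$ has type $\lambda$, then $H^0(\mathcal O_\xi)$ is a product of
algebras of dimensions $\lambda_j$ in which $v$ is nilpotent. Hence
multiplication by $v^k$ has rank at most
$\sum_j\max(\lambda_j-k,0)=\sum_{r>k}\lambda'_r$. By semicontinuity,
this bound holds on all of $\Sigma^{(\lambda)}$. At $\xi_\mu$ the rank
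equals $\sum_{r>k}\mu'_r$. Therefore
\begin{equation}\label{order}
\xi_\mu\in\Sigma^{(\lambda)}\quad\Longrightarrow\quad\mu\le\lambda.
\end{equation}

Now let $s^\alpha\to\infty$. A point of $X$ has a limit exactly when it
lies on $\Sigma$. Since $\pi$ is proper, a point of $\Xn$ has a limit
exactly when it lies in $L_n$. So $L_n$ is the disjoint union of the
attracting cells $C_\mu$ of the points $\xi_\mu$, and
$C_\mu\cong\bigoplus_{\square\in\mu}\theta^{-w(\square)}$ by
(\ref{tangent}). These cells have dimension $n$, so their closures are
the components of $L_n$. Thus
$\Sigma^{(\lambda)}=\overline{C_{\sigma(\lambda)}}$ for a permutation
$\sigma$ of the partitions of $n$. By (\ref{order}),
$\sigma(\lambda)\le\lambda$ for every $\lambda$, which forces $\sigma$
to be the identity.

It follows that $\Sigma^{(\lambda)}$ is smooth at $\xi_\lambda$, and
that its tangent space there has Euler class $(-1)^nc_\lambda t^n$. By
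(\ref{loc}) and (\ref{order}),
$[\Sigma^{(\lambda)}]=[\lambda]+\sum_{\mu<\lambda}*\,[\mu]$. Inverting
this system gives (\ref{down}).

When $u$ and $v$ are exchanged, the point $\xi_\lambda$ receives the
label $\lambda'$. Since
$c_{\lambda'}(-\beta,-\alpha)=(-1)^nc'_\lambda(\alpha,\beta)$, its
normalized class becomes $(-1)^n(c_\lambda/c'_\lambda)[\lambda]$. So
(\ref{down}) turns into (\ref{up}).
\end{proof}

Let $\Lambda=\bigoplus_n\Lambda^n$ be the ring of symmetric functions
in $x_1,x_2,\ldots$ over $\C$, with monomial functions $m_\lambda$ and
power sums $p_i$. Define linear isomorphisms
$\phi,\phi'\colon\HH_X\to\Lambda$ by
\[
\phi([\Sigma^{(\lambda)}])=m_\lambda,\qquad
\phi'([\Sigma'^{(\lambda)}])=m_\lambda.
\]

\begin{lemma}\label{monomial}
For $i>0$ and $A\in\HH_X$, we have
\[
\phi\big(\fp_{-i}([\Sigma])A\big)=p_i\,\phi(A),\qquad
\phi'\big(\fp_{-i}([\Sigma'])A\big)=p_i\,\phi'(A).
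\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\phi$, with
$A=[\Sigma^{(\lambda)}]$ and $\lambda\vdash n$. The product
$q_2^*A\cup[\Sigma_{n,i}]$ is represented by a Borel-Moore class of
complex dimension $n+i$ on
$\Sigma_{n,i}\cap q_2^{-1}(\Sigma^{(\lambda)})$. This set is mapped
properly by $q_1$ to $L_{n+i}$, which has dimension $n+i$. Hence
\[
\fp_{-i}([\Sigma])[\Sigma^{(\lambda)}]
=\sum_{\mu\vdash n+i}a_\mu[\Sigma^{(\mu)}],
\]
where $a_\mu$ is an ordinary intersection multiplicity, which can be
computed over an analytic neighborhood of one point of
$\Sigma^{(\mu)}$.

We first describe the correspondence in a chart. Let
$U_k\cong\C^{2k}$ be the open subset of $X^{[k]}$ consisting of the
ideals $(f(v),u-g(v))$, with $f$ monic of degree $k$ and $\deg g<k$.
Then $L_k\cap U_k$ is given by $f=v^k$, and all its points have type
$(k)$. The subschemes of a point $(F,G)\in U_{k+i}$ correspond to the
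monic divisors of $F$. Dividing $G$ by such a divisor, we see that the
part of $\Sigma_{k,i}$ over $U_{k+i}$ consists of the pairs
\begin{equation}\label{chart}
\big((v^if,\ g+fh),\ (f,g)\big),\qquad (f,g)\in U_k,\quad\deg h<i.
\end{equation}
This is a copy of $U_k\times\C^i$ on which $q_2$ is the projection, and
$q_1$ maps the subset $q_2^{-1}(L_k)=\{f=v^k\}$ isomorphically onto
$L_{k+i}\cap U_{k+i}$.

Now let $\xi$ be the union of the subschemes with ideals
$(v^{\mu_j},u-b_j)$, where the $b_j\in\C$ are distinct. Near $\xi$, the
Hilbert scheme is identified with $\prod_jU_{\mu_j}$, so
$\Sigma^{(\mu)}$ is the only component of $L_{n+i}$ through $\xi$. The
points of $\Sigma_{n,i}$ over $\xi$ are the pairs $(\xi,\eta_j)$ with
$\mu_j\ge i$, where $\eta_j$ is obtained by lowering the exponent
$\mu_j$ to $\mu_j-i$. Like $\xi$, the point $\eta_j$ lies only on the
component indexed by its type. Near $(\xi,\eta_j)$, the correspondence
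is the product of (\ref{chart}) in the $j$-th factor and of diagonals
in the others. So if $\eta_j$ has type $\lambda$, then $\Sigma_{n,i}$
meets $q_2^{-1}(\Sigma^{(\lambda)})$ transversely there, and $q_1$ is a
local isomorphism from the intersection to $\Sigma^{(\mu)}$.

Thus $a_\mu$ is the number of $j$ for which subtracting $i$ from
$\mu_j$ gives a rearrangement of $\lambda$, zero parts being ignored.
This is the coefficient of $x_1^{\mu_1}x_2^{\mu_2}\cdots$ in
$p_im_\lambda$.
\end{proof}

For $\lambda=(1^{r_1}2^{r_2}\ldots)$ put
$\mathfrak z_\lambda=\prod_ii^{r_i}r_i!$. With the normalization of
\cite{LQW}, let
\[
p_\lambda=\frac1{\mathfrak z_\lambda}\prod_ip_i^{r_i},\qquad
\fp_{-\lambda}([Y])=\frac1{\mathfrak z_\lambda}
\prod_i\fp_{-i}([Y])^{r_i},
\]
and equip $\Lambda$ with the symmetric bilinear form
\[
\langle p_\lambda,p_\mu\rangle_\kappa
=\delta_{\lambda,\mu}\,\kappa^{\ell(\lambda)}/\mathfrak z_\lambda.
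\]
As $\kappa>0$, the Jack polynomials $P^{(\kappa)}_\lambda$ are the
unique pairwise orthogonal elements of the form
$m_\lambda+\sum_{\mu<\lambda}*\,m_\mu$ \cite[VI.10]{Mac}. Let $\circ$
be the product on $\Lambda^n$ for which the elements
$P^{(\kappa)}_\lambda/c'_\lambda$ are orthogonal idempotents.

We need three textbook facts on the elementary and complete functions
$e_\lambda,h_\lambda$ \cite[I.2 and I.4]{Mac}. First,
$m_{\rho'}=e_\rho+\sum_{\nu>\rho}*\,e_\nu$. Second, the ring involution
$\omega\colon p_i\mapsto(-1)^{i-1}p_i$ sends $e_\nu$ to $h_\nu$. Third,
$\langle m_\nu,h_\rho\rangle_1=\delta_{\nu,\rho}$. Let $\tau$ be the
ring automorphism of $\Lambda$ with $\tau(p_i)=-\kappa^{-1}p_i$. On
power sums one checks that
$(-1)^n\langle f,\tau g\rangle_\kappa=\langle f,\omega g\rangle_1$ for
$f,g\in\Lambda^n$. So for $\nu,\rho\vdash n$, the three facts give
\begin{equation}\label{pairing}
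(-1)^n\langle m_\nu,\tau m_{\rho'}\rangle_\kappa=
\begin{cases}
1&\text{if }\nu=\rho,\\
0&\text{unless }\nu\ge\rho.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
The linear isomorphism
$\phi\colon\HH_X\to(\Lambda,\langle-,-\rangle_{\beta/\alpha})$ is an
isometry, and
\[
\phi\big(\fp_{-\lambda}([\Sigma])\vac\big)=p_\lambda,\qquad
\phi([\Sigma^{(\lambda)}])=m_\lambda,\qquad
\phi([\lambda])=P^{(\beta/\alpha)}_\lambda.
\]
For every $n$, it restricts to a ring isomorphism
$(\HH_n,\star)\cong(\Lambda^n,\circ)$.
\end{theorem}

\begin{proof}
The second formula is the definition of $\phi$, and the first follows
from Lemma~\ref{monomial}. By the same lemma and (\ref{proportional}),
the map $\phi\,(\phi')^{-1}$ intertwines multiplication by $p_i$ with
multiplication by $-\kappa^{-1}p_i$. It fixes $1$, so it equals $\tau$.
In other words, $\phi([\Sigma'^{(\nu)}])=\tau m_\nu$ for all $\nu$.

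Put $F_\lambda=\phi([\lambda])$. For $\lambda,\mu\vdash n$,
Lemma~\ref{triangular} now reads
\[
F_\lambda=m_\lambda+\sum_{\nu<\lambda}*\,m_\nu,\qquad
F_\mu=(-1)^n\frac{c'_\mu}{c_\mu}\,\tau m_{\mu'}
+\sum_{\rho>\mu}*\,\tau m_{\rho'}.
\]
Pair these two expansions. By (\ref{pairing}), a term can be nonzero
only if $\lambda\ge\nu\ge\rho\ge\mu$. So
$\langle F_\lambda,F_\mu\rangle_\kappa$ vanishes unless
$\lambda\ge\mu$. Since the form is symmetric, it vanishes unless
$\lambda=\mu$, and in that case only the leading terms contribute.
Hence
\[
\langle F_\lambda,F_\mu\rangle_\kappa
=\delta_{\lambda,\mu}\frac{c'_\lambda}{c_\lambda}.
\]
Thus $F_\lambda=P^{(\kappa)}_\lambda$ by definition. Comparison with
(\ref{diagonal}) shows that $\phi$ respects both the forms and the
products.
\end{proof}

\begin{remark}\label{heisenberg}
The proof has produced the norm formula
$\langle P^{(\kappa)}_\lambda,P^{(\kappa)}_\lambda\rangle_\kappa
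=c'_\lambda/c_\lambda$. It also gives the Heisenberg relation. For
$i>0$, let $\fp_i([\Sigma])$ be the adjoint of $\fp_{-i}([\Sigma])$.
The isometry $\phi$ carries it to the adjoint of multiplication by
$p_i$, which is $\kappa i\,\partial/\partial p_i$. Since
$\kappa=\langle[\Sigma],[\Sigma]\rangle$, we get
\[
\big[\fp_k([\Sigma]),\fp_l([\Sigma])\big]
=k\,\delta_{k,-l}\,\langle[\Sigma],[\Sigma]\rangle\,{\rm Id},
\qquad k,l\ne0.
\]
\end{remark}

\subsection{The case of the line bundle $X(\gamma)$}
\par
$\,$

Let $X=X(\gamma)$ be as in Example~\ref{bundle}. The curves $\Sigma_1$
and $\Sigma_2$ are closed and disjoint, so taking unions embeds
$\Sigma_1^{(\lambda^1)}\times\Sigma_2^{(\lambda^2)}$ as a closed
subvariety of $\Xn$, where $n=|\lambda^1|+|\lambda^2|$. As in
\cite{LQW}, consider the linear isomorphism
\[
\Psi\colon\HH_{X_1}\otimes\HH_{X_2}\to\HH_X,\qquad
[\lambda^1]\otimes[\lambda^2]\mapsto[\lambda^1,\lambda^2].
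\]
Let $\xi_j\subset X_j$ be $\T$-fixed subschemes of finite length. The
tangent space at $\xi_1+\xi_2$ is the sum of those at $\xi_1$ and
$\xi_2$, so
\begin{equation}\label{product}
\Psi(A_1\otimes A_2)|_{\xi_1+\xi_2}=A_1|_{\xi_1}\cdot A_2|_{\xi_2}.
\end{equation}
Here a class on one Hilbert scheme is understood to restrict to zero at
the points of the others. By (\ref{structures}) and (\ref{product}),
$\Psi$ is an isometry. With (\ref{restrict}), they also show that the
classes
\begin{equation}\label{idempotents}
\frac{[\lambda^1,\lambda^2]}
{c'_{\lambda^1}(-1,-1)\,c'_{\lambda^2}(\gamma-1,1)},\qquad
|\lambda^1|+|\lambda^2|=n,
\end{equation}
are orthogonal idempotents of $(\HH_n,\star)$.

\begin{lemma}\label{local}
The map $\Psi$ sends
$[\Sigma_1^{(\lambda^1)}]\otimes[\Sigma_2^{(\lambda^2)}]$ to
$[\Sigma_1^{(\lambda^1)}\times\Sigma_2^{(\lambda^2)}]$. For $i>0$ and
$j=1,2$, it intertwines $\fp_{-i}([\Sigma_j])$ acting on the $j$-th
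tensor factor with $\fp_{-i}([\Sigma_j])$ acting on $\HH_X$.
\end{lemma}

\begin{proof}
By (\ref{loc}), it is enough to compare restrictions to fixed points.
The union map is equivariant and \'etale, so the restriction of a cycle
class to $\xi_1+\xi_2$ may be computed on the preimage of the cycle
near $(\xi_1,\xi_2)$. Recall that $X_1$ misses $\Sigma_2$ and $X_2$
misses $\Sigma_1$. Hence the preimage of
$\Sigma_1^{(\lambda^1)}\times\Sigma_2^{(\lambda^2)}$ is just the
product of its two factors, and the first assertion follows from
(\ref{product}).

For the second, take $j=1$; the other case is the same. For fixed
points $\xi=\xi_1+\xi_2$ and $\eta=\eta_1+\eta_2$, the projection
formula gives
\[
\big(\fp_{-i}([\Sigma_1])[\eta]\big)\big|_\xi
=[(\Sigma_1)_{n,i}]\big|_{(\xi,\eta)},
\]
where the operator is extended $\C[t]$-linearly. Pull back by the union
map in both variables, and work on the invariant open set where the
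subschemes of $X_1$ are disjoint from those of $X_2$. There the
correspondence becomes the product of the correspondence for
$\Sigma_1\subset X_1$ with the diagonal of the Hilbert schemes of
$X_2$. So the right side equals
$\big(\fp_{-i}([\Sigma_1])[\eta_1]\big)|_{\xi_1}\cdot[\eta_2]|_{\xi_2}$,
and we conclude by (\ref{product}).
\end{proof}

Let $\Lambda_1$ and $\Lambda_2$ denote $\Lambda$ with the forms
$\langle-,-\rangle_1$ and $\langle-,-\rangle_{1/(\gamma-1)}$. Give
$\Lambda_1\otimes\Lambda_2$ the tensor product form. On its part
$(\Lambda_1\otimes\Lambda_2)^n$ of total degree $n$, take the product
for which the elements
\[
\frac{P^{(1)}_{\lambda^1}}{c'_{\lambda^1}(-1,-1)}\otimes
\frac{P^{(1/(\gamma-1))}_{\lambda^2}}{c'_{\lambda^2}(\gamma-1,1)},
\qquad|\lambda^1|+|\lambda^2|=n,
\]
are orthogonal idempotents.

\begin{theorem}\label{thm2}
There is an isometric isomorphism
$\Phi\colon\HH_X\to\Lambda_1\otimes\Lambda_2$ with
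\begin{align*}
\Phi\big(\fp_{-\lambda^1}([\Sigma_1])\,
\fp_{-\lambda^2}([\Sigma_2])\vac\big)
&=p_{\lambda^1}\otimes p_{\lambda^2},\\
\Phi\big([\Sigma_1^{(\lambda^1)}\times\Sigma_2^{(\lambda^2)}]\big)
&=m_{\lambda^1}\otimes m_{\lambda^2},\\
\Phi([\lambda^1,\lambda^2])
&=P^{(1)}_{\lambda^1}\otimes P^{(1/(\gamma-1))}_{\lambda^2}.
\end{align*}
For every $n$, it restricts to a ring isomorphism
$(\HH_n,\star)\cong(\Lambda_1\otimes\Lambda_2)^n$.
\end{theorem}

\begin{proof}
Let $\phi_j\colon\HH_{X_j}\to\Lambda_j$ be the isometries of
Theorem~\ref{thm1}. Then $\Phi=(\phi_1\otimes\phi_2)\Psi^{-1}$ is an
isometry, and the three formulas follow from Theorem~\ref{thm1} and
Lemma~\ref{local}. By the third formula, $\Phi$ carries the basis of
idempotents (\ref{idempotents}) to the one defining the product on
$(\Lambda_1\otimes\Lambda_2)^n$.
\end{proof}

\end{document}
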